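\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\hmu}{\hat{\mu}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{The Minimax Error of Density Estimation\\ from an Individual Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A density is to be estimated from a numerical sequence whose relative
frequencies converge to it at an unknown rate. Nobel, Morvai and Kulkarni
showed that $L_1$ consistency is possible when bounds on the variation of
the density are known, and impossible in general. This paper determines
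the minimax limiting $L_1$ error for every class of densities. It is an
iterated upper limit of the mean distance between members of the class and
their pointwise median. In addition, a histogram scheme is given whose
limiting error is at most $2d-(1/2-\epsilon)d^2$ for every sequence having
a limiting density, where $d$ is the distance of that density from the
class satisfying the variation bounds. The function $2d-d^2/2$ is shown to
be optimal for each $d$. Under a domination condition the minimax formula
also holds for ergodic processes.
\end{abstract}

\section{Introduction}

Every density can be estimated consistently in $L_1$ from independent
observations; see Devroye and Gy\"orfi \cite{DG}. Adams and Nobel \cite{AN}
showed that no scheme does the same for all stationary ergodic processes,
and Nobel \cite{N99} extended their result to regression and
classification. For the related problem of testing hypotheses about ergodic
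processes, topological criteria can be found in Nobel \cite{N06} and Ryabko
\cite{Ry}.

Nobel, Morvai and Kulkarni \cite{NMK} studied the problem for a single
deterministic sequence with convergent relative frequencies. Their main
theorem provides a consistent histogram scheme when the variation of the
limiting density on each interval $[-i,i)$ is less than a known number
$\alpha(i)$. They also proved that finiteness of the variation is not
enough. Analogous results for regression appear in \cite{MKN}. These
theorems do not say how small the error can be made for a given class of
densities, nor what can be guaranteed when the assumed bounds are wrong.

Both questions are answered here. Theorem \ref{minimax} gives the minimax
limiting error for an arbitrary class, and allows the error that is
tolerated to vary with the density. No compactness, convexity or
measurability of the class is required. Theorem \ref{hist} replaces the
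variation hypothesis in the main theorem of \cite{NMK} by a sharp error
bound that is valid for all limiting densities. Theorem \ref{erg} carries
the lower bounds over to ergodic processes.

Several related results should be mentioned. In optimal recovery with a
known noise level, the minimax error is the radius of the set of objects
compatible with the data \cite{MR}. Here the noise level is unknown, as in
Bakushinskii's negative result for ill-posed problems \cite{Ba}.
Gy\"orfi, Vajda and van der Meulen \cite{GVM} obtained $L_1$ consistency of
minimum Kolmogorov distance estimates by comparing that distance with the
$L_1$ distance on the class; this is the idea behind the sufficiency half
of Corollary \ref{iff}. For independent samples, error bounds proportional
to the distance from a model go back to Yatracos \cite{Ya}. The optimal
factor for finite models is $2$, by work of Chan, Diakonikolas, Servedio
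and Sun \cite{CDSS} and of Bousquet, Kane and Moran \cite{BKM}. The upper
bounds in those papers rely on known rates of convergence for sample
averages, and no such rates are available for an individual sequence.

\section{The Deterministic Setting}

We identify a density $f$ on $\R$ with its probability measure $\mu_f$, and
write $\|\cdot\|$ for the $L_1$ norm. For probability measures $\mu,\nu$ let
\[
\Delta(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|,
\]
where $A$ ranges over all intervals, including single points. Convergence
of densities in the metric $\Delta$ is convergence in distribution, and is
written $g\Rightarrow f$.

Given $\bx=(x_1,x_2,\ldots)$, let $\hmu_n=\hmu_n^{\bx}$ be the empirical
measure of $x_1,\ldots,x_n$. Following \cite{NMK}, call $\bx$
{\em stationary with limiting density} $f$, written $\bx\in\Omega(f)$, if
$\hmu_n(A)\to\mu_f(A)$ for each interval $A$. Equivalently,
$\Delta(\hmu_n,f)\to0$ \cite[Lemma 3]{NMK}. By the ergodic theorem,
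$\Omega(f)$ contains almost every path of any stationary ergodic process
with marginal density $f$.

A {\em scheme} $\Phi$ is a sequence of Borel functions
$\phi_n(x:x_1,\ldots,x_n)$. As in \cite{NMK}, the estimates
$\phi_n=\phi_n(\cdot:x_1,\ldots,x_n)$ are not required to be densities. The
limiting error of $\Phi$ at $f$ is
\[
L(\Phi,f)=\sup_{\bx\in\Omega(f)}\limsup_{n\to\infty}\|\phi_n-f\|,
\]
and $\Phi$ is {\em consistent} for a class $\F$ if $L(\Phi,f)=0$ for all
$f\in\F$. For a nonempty class $\F$ and a {\em tolerance}
$r:\F\to[0,\infty)$, define
\[
R(\F,r)=\inf_\Phi\,\sup_{f\in\F}\,\big[L(\Phi,f)-r(f)\big].
\]
Thus $R(\F)=R(\F,0)$ is the minimax limiting error, and $R(\F,r)\le0$ means
that the tolerance $r$ can be met to within any positive constant.

For $f_1,\ldots,f_m\in\F$ let
\[
J(f_1,\ldots,f_m)=\min_{h\in L_1}\ \frac1m\sum_{i=1}^m
\big(\|f_i-h\|-r(f_i)\big).
\]
The minimum is attained when $h$ is a pointwise median of the $f_i$. Define
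\begin{equation}\label{rho}
\rho_m=\sup_{f_1\in\F}\ \limsup_{f_2\Rightarrow f_1}\ \cdots\
\limsup_{f_m\Rightarrow f_{m-1}}J(f_1,\ldots,f_m).
\end{equation}
Here and below, upper limits are taken within $\F$ and include the center:
\[
\limsup_{g\Rightarrow f}u(g)=\inf_{\delta>0}\,
\sup\{u(g):g\in\F,\ \Delta(f,g)<\delta\}.
\]
Finally, let $\gamma_m=E|\xi_1+\cdots+\xi_m|/m$, where the $\xi_i$ are
independent fair signs. Note that $\gamma_2=1/2$ and $\gamma_m\le m^{-1/2}$.

\begin{thm}\label{minimax}
For every nonempty class $\F$ of densities and every tolerance $r$,
\[
R(\F,r)=\lim_{m\to\infty}\rho_m .
\]
More precisely, $\rho_m\le R(\F,r)\le\rho_m+\gamma_m$ for each $m\ge2$.
When $r=0$ one also has $R(\F)\le\rho_m/(1-\gamma_m)$.
\end{thm}

The case $m=2$ identifies the classes that admit a consistent scheme.

\begin{cor}\label{iff}
Let $\omega(\F)=\sup_{f\in\F}\limsup_{g\Rightarrow f}\|g-f\|$. Then
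$\omega(\F)/2\le R(\F)\le\omega(\F)$. A consistent scheme for $\F$ exists
if and only if $\omega(\F)=0$.
\end{cor}

\noindent{\bf Proof:} When $r=0$ we have $\rho_2=\omega(\F)/2$, which gives
the inequalities and the necessity of the condition. Let $q_1,q_2,\ldots$
be dense in $\F$, and let $\hat g_n$ be the first of $q_1,\ldots,q_n$ that
minimizes $\Delta(\hmu_n,q_j)$. If $f\in\F$ and $\bx\in\Omega(f)$, then
$\hat g_n\Rightarrow f$. If $\omega(\F)=0$, it follows that
$\|\hat g_n-f\|\to0$. $\Box$

\head{Example 1:} Let $\F_M$ consist of the densities on $[0,1]$ that are
bounded by $M>1$. Then
\[
R(\F_M)=1-1/M .
\]
To see this, put $p=1/M$. For $0<s<1$ let
\begin{equation}\label{comb}
A_j(s)=\bigcup_{i=0}^{j-1}\Big[\frac ij,\frac{i+s}j\Big).
\end{equation}
The densities $MI_{A_j(p)}$ converge in distribution to the uniform density
and remain at $L_1$ distance $2(1-p)$ from it. Hence $R(\F_M)\ge1-p$.

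This value is attained by the estimate $\phi_n=p+2p(1-p)\hat g_n$ on
$[0,1]$, with $\hat g_n$ as above. Indeed, write $u=pf$, $v_n=p\hat g_n$,
$a=p^2$ and $b=2p-p^2$, so that $p\phi_n=v_nb+(1-v_n)a$. Since
$0\le v_n\le1$ and $\hat g_n\Rightarrow f$, we have $v_n\to u$ weak$^*$ in
$L_\infty$. Therefore
\[
p\|\phi_n-f\|\le\int_0^1\big(v_n|u-b|+(1-v_n)|u-a|\big)dx
\ \to\ \int_0^1e(u)\,dx,
\]
where $e(u)=u|u-b|+(1-u)|u-a|$. The function $p^2+(1-2p)u-e(u)$ equals
$2(u-p)^2$ on $[a,b]$, is affine on $[0,a]$ and on $[b,1]$, and vanishes at
$0$ and $1$. It is thus nonnegative, and $\int e(u)\,dx\le p(1-p)$.

The densities used in the lower bound have finite variation. Letting
$M\to\infty$, we find that $R(\F)=1$ for the class of all densities of
finite variation on $[0,1]$. This sharpens Theorem 2 of \cite{NMK}: in the
worst case, no scheme improves on the estimate $\phi_n\equiv0$.

\head{Example 2:} Pairs do not suffice in Theorem \ref{minimax}. Let
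$\xi_1,\xi_2,\ldots$ be the Rademacher functions on $[0,1]$, and let $\F$
consist of the density $1$ and, for $i<j<k$,
\[
f_i=1+\frac{\xi_i}2,\qquad f_{ij}=f_i+\frac{\xi_i\xi_j}4,\qquad
f_{ijk}=f_i+\frac{\xi_i\xi_j\max(\xi_k,\xi_{k+1})}2 .
\]
If some initial indices are held fixed and the others tend to infinity, the
limit in distribution is obtained by deleting the latter. Every sequence in
$\F$ has a subsequence of this kind. The largest distance among
$1,f_i,f_{ij},f_{ijk}$ is $1/2$, so with $r=0$ we get $\rho_2=1/4$.
Direct calculation gives $J(1,f_i,f_{ij},f_{ijk})=17/64$, and so
$R(\F)\ge\rho_4>\rho_2$.

\medskip
We now turn to the classes considered in \cite{NMK}. Fix a nondecreasing
function $\alpha:\{1,2,\ldots\}\to(0,\infty)$. Let $\F(\alpha)$ be the set
of densities whose total variation on $K_i=[-i,i)$ is less than $\alpha(i)$
for every $i$. For an arbitrary density $f$ put
\[
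d(f)=\inf_{g\in\F(\alpha)}\|f-g\| .
\]
For $k\ge0$ let $\pi_k$ be the partition of $\R$ into the cells
$[j2^{-k},(j+1)2^{-k})$, and let $T_k\mu$ be the histogram that equals
$2^k\mu(A)$ on each $A\in\pi_k$. Define
\[
D_k(\mu)=\inf_{g\in\F(\alpha)}\|T_k\mu-T_kg\|,\qquad
\beta_k(\mu)=\inf_{i\ge1}\big\{2^{-k}\alpha(i)+\mu(K_i^c)\big\}.
\]
Fix $\epsilon>0$, and set
\begin{equation}\label{scheme}
k_n=\min\{k\ge0:\ \epsilon D_{k+1}(\hmu_n)^2>4\beta_k(\hmu_n)\},
\qquad \phi_n^*=T_{k_n}\hmu_n .
\end{equation}
As in \cite{NMK}, the estimate is a dyadic histogram whose resolution
depends on the data. The resolution is now chosen by testing distance from
the class, in place of variation.

\begin{thm}\label{hist}
{\rm(a)} For every density $f$ and every $\bx\in\Omega(f)$,
\[
\limsup_{n\to\infty}\|\phi_n^*-f\|\le
2d(f)-\Big(\frac12-\epsilon\Big)d(f)^2 .
\]
{\rm(b)} If $\Phi$ is any scheme that is consistent for $\F(\alpha)$, then
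for each $0<d<2$,
\[
\sup\{L(\Phi,f):d(f)\le d\}\ge2d-\frac{d^2}2 .
\]
\end{thm}

For $f\in\F(\alpha)$, part (a) gives the consistency asserted in Theorem 1
of \cite{NMK}. With $\epsilon=1/2$ it gives the bound $2d(f)$, with no
additive remainder.

All the upper bounds above hold with probability one for ergodic processes.
To state a converse, let $R_e(\F,r)$ be the infimum of those $t$ for which
some scheme satisfies
\begin{equation}\label{inprob}
P\{\|\phi_n(\cdot:X_1,\ldots,X_n)-f\|>r(f)+t\}\to0
\end{equation}
for every stationary ergodic process with marginal density $f\in\F$.

\begin{thm}\label{erg}
Suppose there is a constant $C\ge1$ such that, whenever $g_j\Rightarrow f$
within $\F$, one has $g_j\le Cf$ a.e.\ for all large $j$. Then
$R_e(\F,r)=R(\F,r)$ for every tolerance $r$.
\end{thm}

The lower bounds in Example 1 and Theorem \ref{hist}(b) come from subclasses
$\{f,f_1,f_2,\ldots\}$ with $f_j\Rightarrow f$ and $f_j\le Cf$. The values
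$1-1/M$ and $2d-d^2/2$ are therefore optimal for ergodic processes too,
even when errors are controlled only in probability.

\head{Remark 1:} The hypothesis of Theorem \ref{erg} cannot be omitted. Let
$\F$ consist of $f=I_{[0,1)}$ and the densities
$f_j=2(1-1/j)I_{A_j(1/2)}+j^{-1}I_{[1,2)}$, $j\ge2$. Corollary \ref{iff}
gives $R(\F)\ge1/2$. On the other hand $R_e(\F,0)=0$. One reports $f$ until
an observation falls in $[1,2)$, and thereafter the $f_j$ for which $1/j$
is nearest to $\hmu_n[1,2)$.

\head{Remark 2:} The infimum defining $R(\F)$ is attained when it is zero,
and in Example 1. We do not claim that it is attained for every class, nor
that $\epsilon$ can be removed from Theorem \ref{hist}(a).

\medskip
The three theorems are proved in Sections \ref{P1}, \ref{P2} and \ref{P3}.

\section{Proof of Theorem \ref{minimax}}\label{P1}

Fix $m\ge2$. For $\bu\in\F^j$ and $f\in\F$ define, by backward induction
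on $j$,
\[
H_m(\bu;f)=J(\bu),\qquad
H_j(\bu;f)=\limsup_{g\Rightarrow f}H_{j+1}(\bu,g;g)\quad(1\le j<m).
\]
These numbers are finite, as $J(\bu,f,\ldots,f)\le H_j(\bu;f)\le1$. Write
$W_j(f_1,\ldots,f_j)=H_j(f_1,\ldots,f_j;f_j)$. Then $W_m=J$,
$\rho_m=\sup_fW_1(f)$, and
\begin{equation}\label{rec}
W_j(f_1,\ldots,f_j)=\limsup_{g\Rightarrow f_j}W_{j+1}(f_1,\ldots,f_j,g).
\end{equation}

Three lemmas are needed. The first gives the lower bound. It combines the
splicing of sequences used in \cite{NMK} with a category form of the
locking sequence argument of Blum and Blum \cite{BB}.

\head{Definition:} For real sequences $\bx$ and $\by$ let
$\sigma(\bx,\by)=\sup_n\Delta(\hmu_n^{\bx},\hmu_n^{\by})$.

\medskip
If $\bx$ and $\by$ first differ in position $n$, the interval $\{x_n\}$
shows that $\sigma(\bx,\by)\ge1/n$. It follows that $\sigma$ is a complete
metric, and that every function of $x_1,\ldots,x_n$ is locally constant.
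Each $\Omega(f)$ is closed, since $\limsup_n\Delta(\hmu_n^{\bx},f)$ is a
Lipschitz function of $\bx$.

\begin{lem}\label{lock}
Suppose that $L(\Phi,f)<s$, and let $O$ be a $\sigma$-open set that meets
$\Omega(f)$. There are an open set $B\subseteq O$, an integer $N$ and a
number $\delta>0$ such that
\begin{itemize}
\item[\rm(i)] $\|\phi_n(\cdot:y_1,\ldots,y_n)-f\|\le s$ for all $\by\in B$
and $n\ge N$;
\item[\rm(ii)] $B$ meets $\Omega(g)$ for every density $g$ with
$\Delta(f,g)<\delta$.
\end{itemize}
\end{lem}

\noindent{\bf Proof:} The closed sets
$E_N=\{\bx\in\Omega(f):\|\phi_n-f\|\le s\mbox{ for all }n\ge N\}$ cover
$\Omega(f)$. By Baire's theorem there are an integer $N$ and an open ball
$B\subseteq O$, with center $\bx\in\Omega(f)$ and radius $2\delta$, such
that $B\cap\Omega(f)\subseteq E_N$.

Let $\by\in B$ and $n\ge N$. The sequence
$\by'=(y_1,\ldots,y_n,x_{n+1},x_{n+2},\ldots)$ belongs to $\Omega(f)$, and
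for $l>n$,
\[
\hmu_l^{\by'}-\hmu_l^{\bx}=\frac nl\,(\hmu_n^{\by}-\hmu_n^{\bx}).
\]
Thus $\sigma(\by',\bx)\le\sigma(\by,\bx)$, and so $\by'\in E_N$. This
proves (i).

Now let $\Delta(f,g)<\delta$ and choose $\bz\in\Omega(g)$. The sequence
$\bz'=(x_1,\ldots,x_n,z_{n+1},\ldots)$ belongs to $\Omega(g)$, and for $l>n$,
\[
\hmu_l^{\bz'}-\hmu_l^{\bx}=(\hmu_l^{\bz}-\hmu_l^{\bx})
-\frac nl\,(\hmu_n^{\bz}-\hmu_n^{\bx}).
\]
Hence $\sigma(\bz',\bx)\le2\sup_{l\ge n}\Delta(\hmu_l^{\bz},\hmu_l^{\bx})$.
The right side tends to $2\Delta(f,g)<2\delta$, so $\bz'\in B$ when $n$ is
large. $\Box$

\medskip
The second lemma shows that the radius of a finite subset of $L_1$ is
nearly determined by its $m$-tuples. It is in the spirit of the Euclidean
core-sets of B\u{a}doiu and Clarkson \cite{BC}. Approximating a median by
sampling is a familiar device (see, e.g., \cite{CK}), and the separation
step appears also in \cite{BKM}.

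\begin{lem}\label{helly}
Let $u_1,\ldots,u_N\in\F$, and suppose that $J\le a$ for every $m$-tuple
drawn from these densities, with repetitions allowed. Then
\[
t=\inf_{h\in L_1}\max_i\big(\|h-u_i\|-r(u_i)\big)
\]
satisfies $t\le a+\gamma_m$. If $r=0$, then $t\le a/(1-\gamma_m)$.
\end{lem}

\noindent{\bf Proof:} Consider the vectors $v\in\R^N$ for which there is an
$h$ with $v_i\ge\|h-u_i\|-r(u_i)$ for all $i$. They form a convex set
disjoint from the open orthant $\{v:\max_iv_i<t\}$. Separating the two sets
yields a probability vector $\lambda$ such that
\[
t\le\Lambda-\sum_i\lambda_ir(u_i),\qquad\mbox{where }\
\Lambda=\inf_h\sum_i\lambda_i\|h-u_i\| .
\]
Taking $h=0$ shows that $\Lambda\le1$. Let
$p(x,y)=\sum_i\lambda_iI\{u_i(x)>y\}$. Then
\[
\sum_i\lambda_i\|h-u_i\|=
\iint\big(p\,I\{h(x)\le y\}+(1-p)\,I\{h(x)>y\}\big)\,dy\,dx .
\]
The weighted median $h(x)=\min\{y:p(x,y)\le1/2\}$ minimizes the integrand
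at every point, and therefore
\begin{equation}\label{layer}
\Lambda=\iint\min(p,1-p)\,dy\,dx .
\end{equation}

Draw $U_1,\ldots,U_m$ independently from $u_1,\ldots,u_N$ according to
$\lambda$. Applying (\ref{layer}) to this sample, with equal weights, gives
\[
EJ(U_1,\ldots,U_m)=\iint b(p)\,dy\,dx-\sum_i\lambda_ir(u_i),
\]
where $b(p)=E\min(Z,m-Z)/m$ and $Z$ is binomial$(m,p)$. The function $b$ is
concave, being a Bernstein polynomial of a concave function. As
$b(0)=b(1)=0$ and $b(1/2)=(1-\gamma_m)/2$, we have
$b(p)\ge(1-\gamma_m)\min(p,1-p)$. Consequently
$a\ge(1-\gamma_m)\Lambda-\sum_i\lambda_ir(u_i)$, and both claims follow.
$\Box$

\medskip
In (\ref{rho}) each density is chosen after its predecessors, and
arbitrarily close to the last of them. The third lemma replaces this
ordered choice by a single system of neighborhoods fixed in advance.

Fix $\eta>0$. The class $\F$ is separable under the metric
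$\|f-g\|+|r(f)-r(g)|$, because it embeds isometrically in $L_1\times\R$.
Let $q_1,q_2,\ldots\in\F$ be dense, and for each $f\in\F$ let $c(f)$ be the
least index $c$ such that
\begin{equation}\label{net}
\|f-q_c\|+|r(f)-r(q_c)|<\eta .
\end{equation}

\begin{lem}\label{gauge}
There is a function $\delta:\F\to(0,\infty)$ with the following property.
If $f_1,\ldots,f_m\in\F$, and some probability measure $\mu$ satisfies
$\Delta(\mu,f_i)<\delta(f_i)$ for every $i$, then
\[
J(q_{c(f_1)},\ldots,q_{c(f_m)})\le\rho_m+2\eta .
\]
\end{lem}

\noindent{\bf Proof:} In each argument, $J$ is Lipschitz with constant $1/m$
for the metric in (\ref{net}). The same is then true of $H_j(\bu;f)$ in
each coordinate of $\bu$. Since upper limits include the center,
\begin{equation}\label{append}
H_1(q_{c(f)};f)\le\rho_m+\frac\eta m,\qquad
H_{j+1}(\bu,q_{c(f)};f)\le H_j(\bu;f)+\frac\eta m .
\end{equation}
By its definition, $H_j(\bu;\cdot)$ is upper semicontinuous with respect to
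$\Delta$. For each $f$ we may therefore choose integers
$c(f)=N_0(f)<N_1(f)<\cdots<N_m(f)$, one after another, so that
\begin{equation}\label{usc}
H_j(\bu;g)\le H_j(\bu;f)+\frac\eta m
\end{equation}
whenever $g\in\F$, $\Delta(f,g)<2/N_j(f)$, and $\bu$ belongs to the finite
set $\{q_c:c\le N_{j-1}(f)\}^j$. Set $\delta(f)=1/N_m(f)$.

Let $f_1,\ldots,f_m$ and $\mu$ be as in the statement. As $J$ is symmetric,
we are free to reorder the $f_i$. We do so as in the moving knife procedure
of Dubins and Spanier \cite{DS}: let $f_1$ minimize $N_1$, let $f_2$
minimize $N_2$ among those that remain, and so on. Thus
$N_i(f_i)\le N_i(f_j)$ when $i<j$. This has two consequences. First,
\[
c(f_i)\le N_i(f_i)\le N_i(f_j)\le N_{j-1}(f_j)\qquad(i<j),
\]
and of course $c(f_j)\le N_{j-1}(f_j)$. Second,
\[
\Delta(f_j,f_{j+1})<\frac1{N_j(f_j)}+\frac1{N_j(f_{j+1})}
\le\frac2{N_j(f_j)} .
\]
Hence (\ref{usc}) applies with $f=f_j$, $g=f_{j+1}$ and
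$\bu=\bu_j=(q_{c(f_1)},\ldots,q_{c(f_j)})$. Together with (\ref{append}) it
gives
\[
H_{j+1}(\bu_{j+1};f_{j+1})\le H_j(\bu_j;f_{j+1})+\frac\eta m
\le H_j(\bu_j;f_j)+\frac{2\eta}m .
\]
Starting from the first inequality in (\ref{append}) and iterating, we obtain
$J(\bu_m)\le\rho_m+2\eta$. $\Box$

\head{Proof of Theorem \ref{minimax}:} Suppose first that
$R(\F,r)<t<\rho_m$, and choose $\Phi$ with $L(\Phi,f)<r(f)+t$ for all
$f\in\F$. Select $f_1$ with $W_1(f_1)>t$, and let $B_0$ be the set of all
sequences. Suppose that $W_j(f_1,\ldots,f_j)>t$ and that the open set
$B_{j-1}$ meets $\Omega(f_j)$. Apply Lemma \ref{lock} to $f_j$, with
$s=r(f_j)+t$, to obtain $B_j\subseteq B_{j-1}$. If $j<m$, then (\ref{rec})
and part (ii) of the lemma provide $f_{j+1}\in\F$ such that
$W_{j+1}(f_1,\ldots,f_{j+1})>t$ and $B_j$ meets $\Omega(f_{j+1})$.

After $m$ steps, $J(f_1,\ldots,f_m)>t$ and $B_m$ is nonempty. For
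$\by\in B_m$ and large $n$, part (i) shows that the single function
$h=\phi_n(\cdot:y_1,\ldots,y_n)$ satisfies $\|h-f_j\|\le r(f_j)+t$ for
every $j$. Then $J(f_1,\ldots,f_m)\le t$, a contradiction. This proves that
$\rho_m\le R(\F,r)$.

For the upper bound, take $\delta(\cdot)$ from Lemma \ref{gauge} and define
\[
C_n=\{c\le n:\ \Delta(\hmu_n,f)<\delta(f)\mbox{ for some }f\in\F
\mbox{ with }c(f)=c\}.
\]
Every $m$-tuple from $\{q_c:c\in C_n\}$ has $J\le\rho_m+2\eta$. By Lemma
\ref{helly}, for each possible value $S$ of $C_n$ we can fix a Borel
function $h_S$, with $h_\emptyset=0$, such that
\[
\|h_S-q_c\|-r(q_c)\le\rho_m+\gamma_m+3\eta\qquad(c\in S).
\]
Let $\phi_n=h_{C_n}$. Since $\mu_f$ has a uniformly continuous distribution
function, $\Delta(\hmu_n,f)$ is continuous in $(x_1,\ldots,x_n)$. Each event
$\{c\in C_n\}$ is therefore open in $\R^n$, and $\phi_n$ is Borel.

If $f\in\F$ and $\bx\in\Omega(f)$, then $c(f)\in C_n$ for all large $n$. For
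such $n$, (\ref{net}) gives
\[
\|\phi_n-f\|-r(f)\le\rho_m+\gamma_m+4\eta .
\]
When $r=0$, the second claim of Lemma \ref{helly} leads in the same way to
the bound $(\rho_m+2\eta)/(1-\gamma_m)+2\eta$. As $\eta$ was arbitrary, the
proof is complete. $\Box$

\section{Proof of Theorem \ref{hist}}\label{P2}

Each $T_k$ is a contraction of $L_1$, and $T_kf\to f$ in $L_1$. It follows
from the definitions that $D_k(f)\le d(f)$, that $\beta_k(\mu)\to0$ as
$k\to\infty$, and that
\begin{equation}\label{cont}
|D_k(\mu)-D_k(\nu)|\le\|T_k\mu-T_k\nu\|,\qquad
|\beta_k(\mu)-\beta_k(\nu)|\le\Delta(\mu,\nu).
\end{equation}

To see that $k_n$ is finite, suppose that $x_1,\ldots,x_n\in K_i$. Every
$g\in\F(\alpha)$ is at most $\alpha(i)+1$ on $K_i$, so it gives mass at most
$n2^{-k}(\alpha(i)+1)$ to the occupied cells of $\pi_k$. Hence
$D_k(\hmu_n)\to2$ as $k\to\infty$. The scheme is Borel because the $k$th
test in (\ref{scheme}) depends only on which cells of $\pi_{k+1}$ contain
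the individual observations.

\begin{lem}\label{bias}
For every density $f$, every probability measure $\mu$, and $0\le l\le k$,
\begin{align}
\|f-T_kf\|&\le2d(f)-d(f)^2/2+4\beta_k(f),\label{b1}\\
\|T_k\mu-T_l\mu\|&\le2D_k(\mu)+2\beta_l(\mu).\label{b2}
\end{align}
\end{lem}

\noindent{\bf Proof:} Let $g\in\F(\alpha)$. On a cell of $\pi_k$,
$|g-T_kg|$ is at most the variation of $g$ on that cell. Summing over cells,
\begin{equation}\label{var}
\int_{K_i}|g-T_kg|\le2^{-k}\alpha(i).
\end{equation}

Write $v=T_kg$, and consider a cell $A$ on which $v>0$. Let $w$ be the
average of $\min(f,v)$ over $A$. On $A$ we have $w\le T_kf$ and $w\le v$, so
\[
\min(f,T_kf)\ge\min(f,w)\ge\frac wv\min(f,v).
\]
Thus $\int_A\min(f,T_kf)\ge(\int_A\min(f,v))^2/\int_Av$. Since $\int v=1$,
the Cauchy--Schwarz inequality gives
\begin{equation}\label{aff}
\int\min(f,T_kf)\ge\Big(\int\min(f,v)\Big)^2 .
\end{equation}
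Any two densities satisfy $\int\min(f,g)=1-\|f-g\|/2$. Therefore, by
(\ref{var}),
\[
\int\min(f,v)\ge\int_{K_i}\min(f,g)-2^{-k}\alpha(i)
\ge1-\frac{\|f-g\|}2-\mu_f(K_i^c)-2^{-k}\alpha(i).
\]
Optimizing over $g$ and $i$, we conclude from (\ref{aff}) that
\[
1-\frac{\|f-T_kf\|}2\ge\Big(1-\frac{d(f)}2-\beta_k(f)\Big)_+^2
\ge\Big(1-\frac{d(f)}2\Big)^2-2\beta_k(f),
\]
which is (\ref{b1}).

Next, $T_kg-T_lg=T_k(g-T_lg)$ and $T_l\mu-T_lg=T_l(T_k\mu-T_kg)$. As $K_i$
is a union of cells, (\ref{var}) and the triangle inequality give
\[
\int_{K_i}|T_k\mu-T_l\mu|\le2\|T_k\mu-T_kg\|+2^{-l}\alpha(i).
\]
The integral over $K_i^c$ is at most $2\mu(K_i^c)$. Optimizing over $g$ and
$i$ proves (\ref{b2}). $\Box$

\head{Proof of Theorem \ref{hist}:} (a) Let $\bx\in\Omega(f)$. By
Scheff\'e's theorem, $\|T_k\hmu_n-T_kf\|\to0$ for each fixed $k$. It is
enough to establish the bound along subsequences on which $k_n$ is either
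constant or tends to infinity.

Suppose that $k_n=k$ along a subsequence. Passing to the limit in
(\ref{scheme}) by means of (\ref{cont}), we find that
\[
4\beta_k(f)\le\epsilon D_{k+1}(f)^2\le\epsilon\,d(f)^2 .
\]
Along the subsequence $\phi_n^*\to T_kf$, and the bound follows from
(\ref{b1}).

Suppose instead that $k_n\to\infty$ along a subsequence. By the minimality
of $k_n$,
\[
\epsilon D_{k_n}(\hmu_n)^2\le4\beta_{k_n-1}(\hmu_n)
\le4\beta_{k_n-1}(f)+4\Delta(\hmu_n,f)\to0 .
\]
For each fixed $l$, (\ref{b2}) now shows that along the subsequence
\[
\limsup\|\phi_n^*-f\|\le2\beta_l(f)+\|T_lf-f\| .
\]
The right side tends to zero as $l\to\infty$.

(b) Let $E$ denote the supremum in the statement, which we may assume to be
finite. Put $t=d/2$, fix $0<s<1$, and with $A_j$ as in (\ref{comb}) let
\[
g=I_{[0,1)},\qquad f=(1-t)I_{[0,1)}+tI_{[1,2)},\qquad
f_j=I_{A_j(1-t)}+\frac ts\,I_{1+A_j(s)} .
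\]
Then $f_j\Rightarrow f$, $\|f_j-g\|=d$, and
\[
\|f_j-f\|=2t(1-t)+2t(1-s)=2d-d^2/2-sd .
\]
Also $f_j\le Cf$ with $C=\max\{1/s,1/(1-t)\}$. Replace each of these
densities $u$ by $u(x/\ell)/\ell$, where $\ell>2/\alpha(1)$. The preceding
relations are preserved, and now $f,g\in\F(\alpha)$. In particular
$d(f_j)\le d$.

On $\F=\{f,f_1,f_2,\ldots\}$ define $r(f)=0$ and $r(f_j)=E$. The scheme
$\Phi$ shows that $R(\F,r)\le0$. By Theorem \ref{minimax},
\[
0\ge2\rho_2\ge2d-d^2/2-sd-E .
\]
Letting $s\to0$ completes the proof. $\Box$

\section{Proof of Theorem \ref{erg}}\label{P3}

Let $\M(f)$ be the set of laws $P$ of stationary processes with marginal
density $f$ such that, for every $n$, the law $P_n$ of $(X_1,\ldots,X_n)$ is
absolutely continuous with respect to the product measure $\mu_f^n$. This
set contains the i.i.d.\ law. It is complete under the metric
$\sum_n2^{-n}\|P_n-Q_n\|$, where $\|\cdot\|$ is the variation norm. The
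next two lemmas take the place of Lemma \ref{lock}. The first uses the
standard method of concatenating independent blocks.

\begin{lem}\label{baire}
Let $B_n\subseteq\R^n$ be Borel sets such that $P_n(B_n)\to0$ for every
ergodic $P\in\M(f)$, and let $\eta>0$. Every nonempty open
$O\subseteq\M(f)$ contains a nonempty open set $O'$ such that
$\sup_{Q\in O'}Q_n(B_n)\le\eta$ for all large $n$.
\end{lem}

\noindent{\bf Proof:} A stationary law $P$ is ergodic if and only if
\[
\inf_nE_P\Big|\frac1n\sum_{i=1}^nI_A(X_i,\ldots,X_{i+l-1})-P_l(A)\Big|=0
\]
for every $l$ and every rational box $A\subseteq\R^l$. Each expectation is
continuous in $P$, so the ergodic laws form a $G_\delta$ subset of $\M(f)$.

Given $P\in\M(f)$, concatenate independent blocks with law $P_l$, and begin
at a uniformly chosen position in the first block. The resulting law $Q$
belongs to $\M(f)$. It is ergodic, being a factor of a tower of height $l$
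over an i.i.d.\ process, and $\|Q_n-P_n\|\le2n/l$. The ergodic laws are
therefore dense, and their complement is meager.

The closed sets $\{P:P_n(B_n)\le\eta\mbox{ for all }n\ge N\}$, $N\ge1$,
cover the ergodic laws. By Baire's theorem, one of them has an interior
point in $O$. $\Box$

\begin{lem}\label{transfer}
Suppose that $g_l\Rightarrow f$ and $g_l\le Cf$, and let $O\subseteq\M(f)$
be nonempty and open. There are a finite set $S$ of indices, a probability
vector $(\lambda_l)_{l\in S}$, and nonempty open sets
$O_l\subseteq\M(g_l)$ with the following property. For any choice of
$Q^l\in O_l$, $l\in S$, some $Q\in O$ satisfies
\[
Q\ge\frac1{2C}\sum_{l\in S}\lambda_lQ^l .
\]
\end{lem}

\noindent{\bf Proof:} Let $\{X_i\}$ have law $P\in O$, and let $F$ be the
distribution function of $f$. For a density $g$ with quantile function
$G^{-1}$, let $P^g$ be the law of $\{G^{-1}(F(X_i))\}$. This process is
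stationary with marginal density $g$.

Fix $n$. For each $\epsilon>0$ there is a constant $b$ such that
$P_n(B)\le b\mu_f^n(B)+\epsilon$ for all Borel sets $B$. Applying the
coordinatewise transformation gives
\[
P_n^g(B)\le b\mu_g^n(B)+\epsilon .
\]
Thus $P^g\in\M(g)$. Moreover, the densities $dP_n^g/d\mu_f^n$ with
$g\le2Cf$ are uniformly integrable, and so by the Dunford--Pettis theorem
they form a relatively weakly compact subset of $L_1(\mu_f^n)$. Along any
sequence $g\Rightarrow f$ we have $G^{-1}(F(X_i))\to X_i$ almost surely. If
also $g\le2Cf$, it follows that $P_n^g\to P_n$ in the weak topology of
$L_1(\mu_f^n)$.

Put $\theta=1/(2C)$ and $g_l'=(f-\theta g_l)/(1-\theta)$. These are
densities, with $g_l'\le2f$ and $g_l'\Rightarrow f$. The laws
$\theta P^{g_l}+(1-\theta)P^{g_l'}$ belong to $\M(f)$, and their
$n$-dimensional marginals converge to $P_n$ weakly in $L_1(\mu_f^n)$. For
some $n$ and $\epsilon$, the set $O$ contains every $Q\in\M(f)$ with
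$\|Q_n-P_n\|<\epsilon$. By Mazur's theorem, a weak limit is a norm limit of
finite convex combinations. Hence, for suitable $S$ and $\lambda$,
\[
\sum_{l\in S}\lambda_l\big(\theta P^{g_l}+(1-\theta)P^{g_l'}\big)\in O .
\]
This law remains in $O$ if each $P^{g_l}$ is replaced by any $Q^l$ in a
sufficiently small neighborhood $O_l$ of $P^{g_l}$ in $\M(g_l)$. $\Box$

\head{Proof of Theorem \ref{erg}:} The ergodic theorem gives
$R_e(\F,r)\le R(\F,r)$. By Theorem \ref{minimax}, it remains to show that no
scheme can satisfy (\ref{inprob}) with $t<\rho_m$. Suppose that $\Phi$ does.
Define
\[
B_n(f)=\{(x_1,\ldots,x_n):\|\phi_n-f\|>r(f)+t\},\qquad
\eta_j=\tfrac12(3C)^{j-m}.
\]
For $j=1,\ldots,m$ we construct $f_j\in\F$, a nonempty open set
$O^j\subseteq\M(f_j)$, and an infinite set $\mathcal N_j$ of integers, such
that $W_j(f_1,\ldots,f_j)>t$ and
\begin{equation}\label{ind}
Q_n\Big(\bigcup_{i\le j}B_n(f_i)\Big)\le\eta_j
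\qquad(Q\in O^j,\ n\in\mathcal N_j).
\end{equation}
To begin, choose $f_1$ with $W_1(f_1)>t$ and apply Lemma \ref{baire}.

Suppose that stage $j<m$ is complete. By (\ref{rec}) and the hypothesis of
the theorem, there are $g_l\in\F$ with $g_l\Rightarrow f_j$, $g_l\le Cf_j$
and $W_{j+1}(f_1,\ldots,f_j,g_l)>t$. Lemma \ref{transfer}, applied to
$O^j$, shows that
\[
\sum_{l\in S}\lambda_l\sup_{Q\in O_l}Q_n\Big(\bigcup_{i\le j}B_n(f_i)\Big)
\le2C\eta_j\qquad(n\in\mathcal N_j).
\]
As $S$ is finite, there is an index $l$ for which the supremum is at most
$2C\eta_j$ for infinitely many $n\in\mathcal N_j$. Set $f_{j+1}=g_l$. By
Lemma \ref{baire}, $O_l$ contains a nonempty open set $O^{j+1}$ such that
$\sup_{Q\in O^{j+1}}Q_n(B_n(f_{j+1}))\le\eta_j$ for all large $n$. Since
$(2C+1)\eta_j\le\eta_{j+1}$, stage $j+1$ is complete.

Finally, $\eta_m<1$. By (\ref{ind}) there is a sample $(x_1,\ldots,x_n)$
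lying in none of the sets $B_n(f_1),\ldots,B_n(f_m)$. The estimate based on
this sample shows that $J(f_1,\ldots,f_m)\le t$, contrary to
$W_m(f_1,\ldots,f_m)>t$. $\Box$

\end{document}
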